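# Bose-Einstein Condensates in a Tilted Synthetic Magnetic Field: Exact Stationary States and Stability of All Hydrodynamic Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-orbit coupled condensate with a detuning gradient of arbitrary orientation, in an arbitrary harmonic trap, without expanding in the synthetic magnetic field. The vortex-free ellipsoid follows from one scalar equation, and it is unique when the Larmor frequency $b$ is below the lowest effective trap frequency $\omega_-$. All modes of polynomial degree $d$ are stable if $(d-1)b^2<\omega_-^2$. Both thresholds are sharp. At weak field, the growth rates of all remaining modes are exponentially small in $\omega_-^2/b^2$, uniformly in $d$. They do not all vanish: for almost every trap and orientation, windows of instability accumulate at zero field. For degenerate dipole frequencies, we determine the leading exponent of the largest growth rate. All results are derived analytically within the hydrodynamic model.

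## I. INTRODUCTION

Raman coupling allows neutral atoms to experience magnetic fields and spin-orbit coupling [1,2]. In a spin-orbit coupled Bose-Einstein condensate (SOC BEC), the velocity need not be irrotational, so the cloud can rotate without vortices [3,4]. A detuning gradient sustains such a flow and makes the dipole and scissors modes precess and beat [5–7]. These effects have been proposed for gradient sensing [8,9].

Pang, He, Zhang, and Qu [8] made the orientation of the synthetic field a control parameter. They found that the field, the angular velocity, and the angular momentum generally point in different directions, and they described the dipole and quadrupole motion in a degenerate trap. Their hydrodynamic (HD) theory is of first order in the gradient. It does not determine how far the state persists or whether it is stable.

The closest nonperturbative work concerns rotating traps, which obey equivalent equations. Recati, Zambelli, and Stringari [10] found the stationary ellipsoids for rotation about a principal axis. Sinha and Castin [11] showed that perturbations close on polynomials. They computed instability regions for degrees $d=3,4,5$, with narrow tips at the rotation frequencies $\omega_\perp/\sqrt d$. Prasad, Mulkerin, and Martin [12] treated a tilted axis by solving five self-consistency relations and diagonalizing the modes with $d\le10$. They noted that such a truncation cannot guarantee stability.

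In this work, we remove both the expansion in the field and the truncation in the degree. We obtain the stationary state with a sharp uniqueness threshold, a sharp stability criterion for every degree, and a bound on all growth rates at once. We then prove that instabilities occur at arbitrarily weak fields.

Section II presents the model, and Sec. III treats the stationary state. Section IV analyzes the collective modes. Section V summarizes the results and their limits.

## II. MODEL

We use the Hamiltonian of Ref. [8],

$$H_0=\frac{(\mathbf p-\hbar k_0\sigma_z\mathbf e_x)^2}{2M}-\frac\Omega2\sigma_x-\delta\,\sigma_z+V_{\rm trap},\qquad \delta=\eta k_0\,\mathbf e\cdot\mathbf r, \tag{1}$$

where $\mathbf e=(0,\sin\theta,\cos\theta)$ and the trap has frequencies $\omega_{x,y,z}$. The interaction $g$ is spin independent. We work in the zero-momentum phase, $\chi\equiv\Omega/\Omega_c>1$, with $\Omega_c=4E_r=2\hbar^2k_0^2/M$.

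In spinor HD theory [3,5], the atoms follow the lower band $p^2/2M-[\Omega^2/4+(\hbar k_0p_x/M+\delta)^2]^{1/2}$. For small spin polarization this is, up to a constant,

$$\frac{(p_x-A_x)^2}{2M^*}+\frac{p_y^2+p_z^2}{2M}-\frac{\delta^2}{\Omega-\Omega_c},\qquad A_x=\frac{2\hbar k_0\delta}{\Omega-\Omega_c}, \tag{2}$$

with $\kappa^2\equiv M/M^*=1-1/\chi$. Rescaling $x$ to $X=x/\kappa$ makes the mass isotropic. With $\mathbf r=(X,y,z)$, the HD equations are

$$\partial_tn+\nabla\cdot(n\mathbf v)=0,\qquad \partial_tS+\tfrac12v^2+\tfrac12\mathbf r\cdot V\mathbf r+\frac{gn}{M}=0, \tag{3}$$

where $\mathbf v=\nabla S-2b(\mathbf e\cdot\mathbf r)\mathbf e_x$ and

$$b=\frac{\eta\Omega_c}{2\hbar\Omega\kappa},\qquad V={\rm diag}(\kappa^2\omega_x^2,\omega_y^2,\omega_z^2)-4\chi b^2\,\mathbf e\mathbf e^T. \tag{4}$$

Thus $\nabla\times\mathbf v=2\mathbf b$, where the Larmor vector $\mathbf b=b\,\mathbf e_x\times\mathbf e$ points along the synthetic field. The reduced equations of Ref. [8] omit a second-order term $-\delta^2/\Omega$. This amounts to replacing $\chi$ by 1 in $V$, and our results also hold with that replacement.

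At fixed $\chi$ and trap shape, the polarization is of order $(b/\omega)\sqrt{\mu/E_r}$, where $\omega$ is a typical trap frequency and $\mu=gn(0)$. Equation (3) is therefore appropriate even for $b\sim\omega$ when $\hbar\omega\ll\mu\ll E_r$. All statements below concern Eq. (3).

We assume $V>0$, denote its extreme eigenvalues by $\omega_\pm^2$, and define

$$k_+=\omega_+^2+4b^2,\qquad \bar k=\frac{k_++\omega_-^2}{2},\qquad \varepsilon=\frac{k_+-\omega_-^2}{k_++\omega_-^2}<1. \tag{5}$$

Results 1–4 do not use the special form (4). They also apply to a rotating trap, with $-\mathbf b$ the rotation vector and the centrifugal term included in $V$.

## III. STATIONARY STATES AT ARBITRARY FIELD STRENGTH AND ORIENTATION

### A. Velocity Field

Consider a Thomas-Fermi ellipsoid, $gn=\mu-\tfrac M2\mathbf r\cdot K\mathbf r$ with $K>0$, carrying the flow $\mathbf v=U\mathbf r$. Define the matrix $B$ by $B\mathbf r=\mathbf b\times\mathbf r$.

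The vorticity condition is $U-U^T=2B$, and continuity requires $KU$ to be antisymmetric. In an eigenbasis of $K$, with eigenvalues $k_i$, these conditions give

$$U=K^{-1/2}WK^{1/2},\qquad W_{ij}=\frac{2\sqrt{k_ik_j}}{k_i+k_j}B_{ij}. \tag{6}$$

The second HD equation becomes

$$K=V+U^TU. \tag{7}$$

The antisymmetric matrix $W$ generates a rotation at the rate $w=\|W\|$. Equation (6) implies $2b^2\le{\rm tr}\,U^TU\le4b^2$. Hence every solution satisfies

$$\omega_-^2\le K\le k_+,\qquad b\sqrt{1-\varepsilon^2}\le w\le b. \tag{8}$$

**Result 1.** *Equations (6) and (7) have a solution for every $V>0$ and every $\mathbf b$. For $b<\omega_-$ it is unique, depends analytically on the parameters, and has the lowest energy among ellipsoids.*

To show this, define for positive matrices $\Sigma$

$$F(\Sigma)={\rm tr}\,V\Sigma+T(\Sigma)-\ln\det\Sigma,\qquad T(\Sigma)=\min_{U-U^T=2B}{\rm tr}\,U\Sigma U^T.$$

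The minimizing $U$ makes $U\Sigma$ antisymmetric, so it is given by Eq. (6) with $K=\Sigma^{-1}$. The critical points of $F$ are therefore exactly the solutions of Eq. (7). Since $F$ diverges at infinity and at singular $\Sigma$, it has a minimum.

After optimization over the size of the cloud, both $F$ and the energy at fixed atom number are increasing functions of $({\rm tr}\,V\Sigma+T)/(\det\Sigma)^{1/3}$. They therefore select the same shapes.

Any two positive matrices are joined by a geodesic $\Sigma(s)=K^{-1/2}e^{sD}K^{-1/2}$ with $D$ symmetric, and any point of the geodesic can serve as $s=0$ [13]. Along it, $\ln\det\Sigma$ is linear in $s$.

Put $G=WD$ and vary $U\to U+sC$ with $C$ symmetric. With $|\cdot|$ the Frobenius norm,

$$\begin{aligned}T''(0)&=|K^{-1/2}G|^2+2\min_C\big[2\,{\rm tr}(CK^{-1/2}GK^{-1/2})+{\rm tr}(CK^{-1}C)\big]\\&=\sum_{ij}\frac{G_{ij}^2}{k_i}-\sum_{ij}\frac{(G_{ij}+G_{ji})^2}{k_i+k_j}.\end{aligned}$$

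By Cauchy-Schwarz, each term of the last sum is at most $G_{ij}^2/k_i+G_{ji}^2/k_j$, and also at most $G_{ij}^2/k_j+G_{ji}^2/k_i$. Averaging the two bounds gives

$$T''\ge-\sum_{ij}G_{ij}^2/k_j=-|WDK^{-1/2}|^2\ge-b^2|DK^{-1/2}|^2.$$

Since $({\rm tr}\,V\Sigma)''\ge\omega_-^2|DK^{-1/2}|^2$, we obtain

$$F''\ge(\omega_-^2-b^2)\,|DK^{-1/2}|^2. \tag{9}$$

For $b<\omega_-$, there is thus a single critical point, and it is a nondegenerate minimum. The implicit function theorem gives analyticity.

### B. Angular Velocity and Angular Momentum

For the geometry of Eq. (4), the solution is explicit. Let $V_\perp$ be the $y$-$z$ block of $V$, and let $\lambda>0$ solve

$$\lambda=\kappa^2\omega_x^2+4b^2\lambda\;\mathbf e\cdot(\lambda-V_\perp)(\lambda+V_\perp)^{-2}\mathbf e. \tag{10}$$

A positive root exists, because the right side exceeds $\lambda$ at zero and remains bounded. Define

$$\mathbf a=2b\lambda(\lambda+V_\perp)^{-1}\mathbf e,\qquad \mathbf c=2bV_\perp(\lambda+V_\perp)^{-1}\mathbf e.$$

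The stationary state is

$$U=\mathbf a\,\mathbf e_x^T-\mathbf e_x\mathbf c^T,\qquad K_{xx}=\kappa^2\omega_x^2+a^2,\qquad K_\perp=V_\perp+\mathbf c\mathbf c^T. \tag{11}$$

Equation (7) holds by construction, and $\mathbf a+\mathbf c=2b\mathbf e$ gives the correct vorticity. Equation (10) reads $\lambda=K_{xx}-\mathbf a\cdot\mathbf c$. Together with $V_\perp\mathbf a=\lambda\mathbf c$, it gives $K_\perp\mathbf a=K_{xx}\mathbf c$, which is the continuity condition.

For $V=\omega^2I$, two further roots $\sqrt\lambda=b\pm\sqrt{b^2-\omega^2}$ appear when $b>\omega$. This is the bifurcation of Ref. [10], and it shows that the threshold in Result 1 is sharp.

In laboratory coordinates, $v_x=-\kappa\,\mathbf c\cdot\mathbf r_\perp$ and $\mathbf v_\perp=\mathbf a\,x/\kappa$. The second moments in the rescaled coordinates are $(2\mu/7M)K^{-1}$. The angular velocity (half the vorticity) and the angular momentum per atom are therefore

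$$\boldsymbol\omega=\frac b\kappa\,\mathbf e_x\times\frac{\lambda+\kappa^2V_\perp}{\lambda+V_\perp}\,\mathbf e,\qquad \mathbf L=\frac{8\mu\kappa b\lambda}{7K_{xx}}\,\mathbf e_x\times(\lambda+V_\perp)^{-1}\mathbf e. \tag{12}$$

At first order in $b$ these reduce to the formulas of Ref. [8]. They also obey the exact relation

$$\boldsymbol\omega=\kappa\,\mathbf b+\frac{7(1-\kappa^2)K_{xx}}{8\mu\kappa^2}\,\mathbf L. \tag{13}$$

Both coefficients are positive, so $\boldsymbol\omega$ always lies between the field and $\mathbf L$. The ordering $\varphi_1\le\varphi_2$ of the two misalignment angles, seen in the examples of Ref. [8], thus holds for every trap, orientation, and field strength.

## IV. COLLECTIVE DYNAMICS

The coordinates $\boldsymbol\xi=\sqrt{M/2\mu}\,K^{1/2}\mathbf r$ map the cloud onto the unit ball and turn the flow into the rigid rotation $W\boldsymbol\xi$. We linearize Eq. (3) and eliminate $\delta n$. The phase perturbation $f$ then obeys

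$$(\partial_t+A)^2f+H_Kf=0,\qquad H_K=-\nabla\cdot(\rho K\nabla),\qquad A=W\boldsymbol\xi\cdot\nabla, \tag{14}$$

with $\rho=(1-\xi^2)/2$. We write $A=iwJ$, where $J$ has integer eigenvalues $m$. Inner products refer to $L^2$ of the ball, and $\|\cdot\|_\rho$ includes the weight $\rho$.

The operators $H_K$ and $J$ are Hermitian and do not raise the degree of a polynomial [11]. They therefore preserve $\mathcal P_d$, the space of polynomials of degree $d$ orthogonal to all lower degrees. These spaces together are complete. We omit the trivial case $d=0$. The dipole and quadrupole modes belong to $d=1$ and $d=2$.

An orthonormal basis of $\mathcal P_d$ is $|l,m\rangle$ with $l=d-2j$, whose top-degree part is a positive multiple of $\xi^dY_{lm}$. In this basis $H_I$ is diagonal, with eigenvalues [14]

$$h_l=2j^2+2jl+3j+l\ge d. \tag{15}$$

The eigenfrequencies solve

$$(\omega-wJ)^2f=H_Kf. \tag{16}$$

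We denote by $\Gamma$ the supremum of ${\rm Im}\,\omega$ over all modes of all degrees.

### A. Stability Threshold for Each Degree

Equation (14) conserves $\|\partial_tf\|^2+\langle f,Qf\rangle$, where

$$Q=H_K-w^2J^2.$$

If $Q>0$ on $\mathcal P_d$, all solutions of that degree are bounded and their frequencies are real.

**Result 2.** *If $(d-1)b^2<\omega_-^2$, then $Q>0$ on $\mathcal P_d$.*

Take a nonzero real $f\in\mathcal P_d$. We must show that $\|Af\|^2<\langle f,H_Kf\rangle$, and we may assume $Af\ne0$. Put $\psi=H_I^{-1}Af$ and $\mathbf u=\nabla\psi$. Since $A$ is antisymmetric and commutes with $H_I$,

$$\|Af\|^2=-\int\rho\,\nabla f\cdot\nabla(A\psi)\le\langle f,H_Kf\rangle^{1/2}\,\|K^{-1/2}\nabla(A\psi)\|_\rho. \tag{17}$$

Now $\nabla(A\psi)=A\mathbf u-W\mathbf u$, where $A$ acts on each component. The components have degree at most $d-1$, so they contain only $|m|\le d-1$. Therefore

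$$\|K^{-1/2}A\mathbf u\|_\rho\le(d-1)w\,\|K^{-1/2}\mathbf u\|_\rho.$$

Using $[(d-1)x+y]^2\le d[(d-1)x^2+y^2]$ and $(d-1)w^2<\omega_-^2$, we find

$$\|K^{-1/2}\nabla(A\psi)\|_\rho^2<d\Big[\|V^{1/2}K^{-1/2}\mathbf u\|_\rho^2+\|K^{-1/2}W\mathbf u\|_\rho^2\Big].$$

Equation (7) is equivalent to $K^{-1/2}VK^{-1/2}+W^TK^{-1}W=I$, so the bracket equals $\|\mathbf u\|_\rho^2$. By Eq. (15),

$$d\,\|\mathbf u\|_\rho^2=d\,\langle\psi,H_I\psi\rangle\le\|H_I\psi\|^2=\|Af\|^2.$$

Inserting these bounds into Eq. (17) proves the result.

In particular, the dipole and quadrupole modes are stable throughout $b<\omega_-$. For $V=\omega^2I$, the surface mode $(\xi_1+i\xi_2)^d$ has $Q=d[\omega^2-(d-1)b^2]$. This is the familiar Landau threshold [15], so the constant in Result 2 is optimal. Result 2 shows that no anisotropy or tilt can lower the threshold at fixed $\omega_-$.

### B. Growth Rates of All Modes

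Modes of sufficiently high degree violate this criterion at any field. An unstable mode, however, must carry weight on both sides of a wide forbidden interval of $m$. We quantify this with exponential weights, the method of Agmon and of Combes and Thomas [16].

**Result 3.** *Let $\varepsilon<\tau<1$. Every eigenfrequency of degree $d$ satisfies*

$$|{\rm Im}\,\omega|\le\frac{dw}{1-\tau}\Big(\frac\varepsilon\tau\Big)^{R-1},\qquad R=(1-\tau)\frac{\sqrt{d\bar k}}{w}. \tag{18}$$

*If $\nu\equiv\omega_-^2/b^2$ obeys $(1-\tau)\nu\ln(\tau/\varepsilon)\ge2$, then*

$$\Gamma\le\frac{\omega_-^2}{(1-\tau)\,b}\Big(\frac\varepsilon\tau\Big)^{(1-\tau)\nu-1}. \tag{19}$$

The spectrum is symmetric under complex conjugation, so we take $\omega=wm_0+i\gamma$ with $m_0$ real and $\gamma>0$. Decompose $f=\sum_mf_m$ into eigenfunctions of $J$, and set

$$x_m=w(m_0-m),\qquad \mathcal X=\sum_m|x_m|\,\|f_m\|^2.$$

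By Eq. (8), $K=\bar kI+K'$ with $\|K'\|\le\varepsilon\bar k$. Only $H_{K'}$ changes $m$, and it does so by at most 2.

*Flux through $m_0$.* Equation (16) gives ${\rm Im}\langle f_m,H_Kf\rangle=2\gamma x_m\|f_m\|^2$. Summing over all $m$ gives $\sum_m x_m\|f_m\|^2=0$. Hence $|m_0|\le d$ and $|x_m|\le2dw$.

Now sum only over $m\le m_0$. With $f_\le$ and $f_>$ the parts of $f$ on the two sides of $m_0$,

$$\gamma\mathcal X={\rm Im}\langle f_\le,H_{K'}f_>\rangle\le\frac{\varepsilon\bar k}{2}\sum_{|m-m_0|\le2}\|\nabla f_m\|_\rho^2. \tag{20}$$

*Decay toward $m_0$.* Define

$$e^{2s}=\tau/\varepsilon,\qquad \Phi(m)=s\max(R-|m-m_0|,\,0),\qquad \psi=e^{\Phi(J)}f.$$

The spherical component $\sigma=0,\pm1$ of $\nabla\psi_m$ has azimuthal number $m-\sigma$. Collect the three components with azimuthal number $q$ into a vector $\mathbf z_q$. Orthogonality of different $q$ gives

$$\langle e^{\Phi}\psi,H_Ke^{-\Phi}\psi\rangle=\sum_q\int\rho\;\mathbf z_q^\dagger E_qKE_q^{-1}\mathbf z_q,\qquad E_q={\rm diag}\big(e^{\Phi(q+\sigma)}\big).$$

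Since $\|E_qK'E_q^{-1}\|\le e^{2s}\varepsilon\bar k=\tau\bar k$, the real part is at least $(1-\tau)\bar k\|\nabla\psi\|_\rho^2$. By Eq. (16), it is also at most $\sum_m x_m^2\|\psi_m\|^2$.

In this sum, the terms with $|m-m_0|<R$ have $x_m^2\le(1-\tau)^2d\bar k$. By Eq. (15), they contribute at most $(1-\tau)^2\bar k\|\nabla\psi\|_\rho^2$. The other terms have $\psi_m=f_m$ and contribute at most $2dw\mathcal X$. Thus

$$\tau(1-\tau)\,\bar k\,\|\nabla\psi\|_\rho^2\le2dw\,\mathcal X, \tag{21}$$

which also shows that $\mathcal X>0$. The sum in Eq. (20) is at most $e^{-2s(R-2)}\|\nabla\psi\|_\rho^2$. Combining Eqs. (20) and (21) gives Eq. (18).

*Uniformity in $d$.* By Result 2, instability requires $d>\nu$, and hence $z\equiv\sqrt{d\bar k}/w\ge\nu$. Also $dw\le z^2b^3/\omega_-^2$. Under the stated condition, $z^2(\varepsilon/\tau)^{(1-\tau)z}$ decreases for $z\ge\nu$. Setting $z=\nu$ gives Eq. (19).

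For any trap and orientation, $\Gamma$ therefore vanishes faster than every power of $\eta$.

As an example, take the degenerate trap of Ref. [8], with $\kappa\omega_x=\omega_y=\omega_z\equiv\omega_D$ and $\chi=3/2$. At $b=\omega_D/10$ we have $\nu=94$ and $\varepsilon=5/99$. All modes with $d\le94$ are stable, and Eq. (19) with $\tau=1/3$ gives $\Gamma<10^{-49}\omega_D$.

### C. Instability Windows for a Field Along a Principal Axis

We next bound the growth rate from below. Let $V={\rm diag}(V_1,V_2,V_3)$, with $\mathbf b$ along axis 3 and

$$V_1>V_2,\qquad V_3\ge\tfrac12(V_1+V_2)+2b^2,\qquad b<\omega_-. \tag{22}$$

By uniqueness and reflection symmetry, $K=kI+{\rm diag}(\alpha,-\alpha,\beta)$. Equations (6) and (7) give $k>2b^2$, $\beta\ge0$, and $V_1-V_2=2\alpha(1-2b^2/k)$. Hence $\alpha\ge(V_1-V_2)/2>0$.

**Result 4.** *Let $d\ge2$. Suppose that Eq. (22) holds on an interval of $b$, with $(d-1)b^2<\omega_-^2$ at one end and $dw^2>k$ at the other. Then at some $b_d$ in this interval, a mode of degree $d$ grows at a rate*

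$$\gamma\ge\frac{4\sqrt{k_+}}{(d+2)^3}\,\vartheta^d,\qquad \vartheta=\frac{V_1-V_2}{15k_+}. \tag{23}$$

By continuity, the instability persists in an open window around $b_d$.

*Signs of the matrix elements.* On top-degree parts, $H_K$ acts as $\boldsymbol\xi\cdot K\nabla+\tfrac12\xi^2K_{ij}\partial_i\partial_j$. Let $K^\circ$ be the traceless part of $K$, and put

$$Z=\boldsymbol\xi\cdot K^\circ\boldsymbol\xi=\alpha(\xi_1^2-\xi_2^2)+\beta(\xi_3^2-\xi^2/3).$$

For a solid harmonic $Y$ of degree $l$, differentiation gives, on top-degree parts,

$$H_{K^\circ}(\xi^{2j}Y)=\Big[2j^2\xi^{2j-2}+\tfrac{2j+1}{4}\xi^{2j}\nabla^2+\tfrac1{16}\xi^{2j+2}\nabla^4\Big](ZY).$$

Write $ZY=Y_++\xi^2Y_0+\xi^4Y_-$, with harmonics of degrees $l+2$, $l$, and $l-2$. For $l\ge0$, the bracket multiplies each part that is present by a nonnegative number, which for $Y_0$ is $h_l+\tfrac32$.

Consequently, $\langle l',m'|H_{K^\circ}|l,m\rangle$ is a positive multiple of $\int Y_{l'm'}^*ZY_{lm}$ over the unit sphere. In the Condon-Shortley convention, the standard recurrences for $\xi_3Y_{lm}$ and $(\xi_1+i\xi_2)Y_{lm}$ show that this integral is nonnegative for $l'=l\pm2$. For $l'=l$ they give

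$$\langle l,m+2|Q|l,m\rangle=-\alpha\big(h_l+\tfrac32\big)G_{lm},$$

$$G_{lm}=\frac{\sqrt{(l+m+1)(l+m+2)(l-m)(l-m-1)}}{(2l-1)(2l+3)}\le1. \tag{24}$$

Now multiply $|l,m\rangle$ by $(-1)^j$ and restrict to the invariant sector $m\equiv d\pmod 2$. This sector has dimension $\mathcal N\le(d+2)^2/4$. In it, $Q$ is an irreducible real symmetric matrix with nonpositive off-diagonal entries. By the Perron-Frobenius theorem, its lowest eigenvalue is simple and has a strictly positive eigenvector $p$.

The reflection $m\to-m$ commutes with $Q$ and anticommutes with $J$, and $p$ is even under it. The lowest even and odd eigenvalues of $Q$ therefore satisfy $q_+<q_-$.

Both eigenvalues are positive at one end of the interval, by Result 2. Both are negative at the other end, because $Q$ has expectation $d(k-dw^2)$ in the normalized states $|d,d\rangle\pm|d,-d\rangle$. We choose $b_d$ so that $q_-=-q_+\equiv\Delta>0$.

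*Size of the splitting.* We claim that

$$\Delta\ge8k_+\vartheta^d/(d+2)^2. \tag{25}$$

This is trivial if $\Delta>3k_+/2$, so assume otherwise. Let $u$ be the normalized real odd eigenvector. Labeling basis states by $a$, we have

$$2\Delta=\langle u,(Q-q_+)u\rangle=\sum_{a<a'}|Q_{aa'}|\,p_ap_{a'}\Big(\frac{u_a}{p_a}-\frac{u_{a'}}{p_{a'}}\Big)^2. \tag{26}$$

Choose $a_0=(l,m)$ with $m>0$ and $u_{a_0}^2\ge1/\mathcal N$. Keep only the $m$ links that join $(l,-m)$ to $(l,m)$ at fixed $l$.

Along this row, $Q_{aa}-q_+\le D_l\equiv k_+(h_l+\tfrac32)$. The eigenvalue equation for $p$ then shows that the ratio of neighboring entries of $p$ is at least $|Q_{aa'}|/D_l$. By Eq. (24), this number equals $\alpha/k_+$ times the factor $G$ of the link, and it is at most 1. Over the full row,

$$\prod_{m'=-l,-l+2,\dots,l-2}G_{lm'}=\frac{(2l)!}{[(2l-1)(2l+3)]^l}\ge\frac{(2l)!}{(2l+1)^{2l}}\ge e^{-2l}.$$

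Propagate $p$ inward from the two ends, where it equals $p_{a_0}$. Since $2e^2<15$, every retained link has weight $|Q_{aa'}|p_ap_{a'}\ge D_l\,p_{a_0}^2\vartheta^d$. The differences of $u/p$ along these links add up to $2u_{a_0}/p_{a_0}$. Cauchy-Schwarz therefore gives $2\Delta\ge4D_l\vartheta^d/(m\mathcal N)$. As $D_l\ge k_+m$, Eq. (25) follows.

*The growing mode.* For $\omega=i\gamma$, Eq. (16) reads $(\gamma^2+Q+2i\gamma wJ)f=0$. Let $Q_\pm$ be the even and odd blocks of $Q$. Since $Q_->0$, we can eliminate the odd part of $f$, which leaves the Hermitian matrix

$$\gamma^2+Q_++4\gamma^2w^2J(\gamma^2+Q_-)^{-1}J.$$

Its lowest eigenvalue is $-\Delta$ at $\gamma=0$ and is positive for large $\gamma$. It thus vanishes at some $\gamma>0$. This eigenvalue is also at most $-\Delta+\gamma^2(1+4w^2d^2/\Delta)$, so

$$\gamma^2\ge\frac{\Delta^2}{\Delta+4w^2d^2}.$$

Equation (25) and $w^2\le k_+$ now give Eq. (23).

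Result 4 has two consequences. First, let $V_1\to V_2$ with $V_3$ large. Then $w\to b$ and $k\to V_2+b^2$, so for $d\ge3$ the window approaches $(d-1)b^2=\omega_-^2$. Result 2 is therefore optimal for dynamical stability as well as for energetic stability.

Second, consider the degenerate trap of Ref. [8]. For every $\theta$, in the frame $(\mathbf e_x,\mathbf e,\mathbf b/b)$,

$$V={\rm diag}(\omega_D^2,\;\omega_D^2-4\chi b^2,\;\omega_D^2).$$

Equation (22) holds at weak field, with the anisotropy supplied by the gradient itself. Put $\nu_D=\omega_D^2/b^2$. Both $\varepsilon$ and $\vartheta$ are of order $1/\nu_D$.

Result 4 then gives a window at $\nu_D=d+O(1)$ for every large $d$, with $\ln(\Gamma/\omega_D)\ge-\nu_D\ln\nu_D-O(\nu_D)$. Equation (19) with $\tau=1/\ln\nu_D$ gives $\ln(\Gamma/\omega_D)\le-\nu_D\ln\nu_D+O(\nu_D\ln\ln\nu_D)$ for all small $b$. The two bounds match at leading order:

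$$\limsup_{b\to0}\frac{\ln(\Gamma/\omega_D)}{\nu_D\ln\nu_D}=-1. \tag{27}$$

### D. Instability Windows for a Tilted Field

The windows do not depend on the symmetry assumed above.

**Result 5.** *Fix $\chi$. For almost every $(\omega_x,\omega_y,\omega_z,\theta)$ there are constants $c_1,c_2>0$ with the following property. For every large $d$, the range $c_1<b\sqrt d<c_2$ contains an open interval on which a mode of degree $d$ is unstable.*

If $\det Q<0$ on $\mathcal P_d$, the real polynomial $\det(\gamma^2+2\gamma A+Q)$ has a positive root. This is the Kelvin-Tait-Chetaev argument. It suffices to show that $\det Q$ changes sign in the stated range.

By Eq. (11), the axis of $W$ lies in the $y$-$z$ plane. Take it as axis 3, with $X$ as axis 1, so that $K_{12}=K_{13}=0$. With $t=w^2$,

$$P(K,t)=\det(H_K-tJ^2)$$

is a homogeneous real polynomial in five variables. Since $H_{K+sI}=H_K+sH_I$ and $H_I>0$, the polynomial $P(K+sI,t)$ in $s$ has a constant leading coefficient and only real roots. By the min-max principle, the ordered roots are continuous and nonincreasing in $K$. We write $\partial_sP$ for the derivative at $s=0$.

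*A simple factor.* At $K=I$ and $t=1/d$, the roots are $m^2/(dh_l)-1$. The largest is zero, attained only at $l=d$, $m=\pm d$.

For $K=I+{\rm diag}(\alpha,-\alpha,0)$ with small $\alpha>0$, the Perron-Frobenius argument of Sec. IV C makes the largest root simple. Let $\alpha\to0$. Since $P$ has finitely many irreducible factors, one factor $\pi$ contains this simple root along a subsequence. Hence $\pi$ does not divide $\partial_sP$, and $\pi(I,1/d)=0$.

*A crossing at weak field.* Let $s_\pi(K,t)$ be the largest root of $\pi(K+sI,t)$. It is a continuous selection from finitely many nonincreasing functions, so it is nonincreasing along the segment from $K$ to $k_+I$. Homogeneity of $\pi$ then gives

$$s_\pi(K,t)\ge s_\pi(k_+I,t)\ge dt-k_+.$$

Now follow the stationary state as $b$ increases. Result 2 gives $s_\pi<0$ at $b=c_1/\sqrt d$ for small $c_1$. Equation (8) gives $s_\pi>0$ at $b=c_2/\sqrt d$ for large $c_2$. For large $d$, the whole range lies below $\omega_-$.

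Because $\det Q$ is analytic in $b$ and not identically zero, $s_\pi$ changes sign at an isolated zero. If $\partial_sP\ne0$ at that point, $\det Q$ changes sign too.

*Exceptional traps.* The polynomials $\pi$ and $\partial_sP$ are coprime, so their common real zeros form a set of dimension at most three. Through Eqs. (4), (6), and (7), the pair $(K,t)$ smoothly determines the four entries of the trap matrix in the frame of the field. Away from $\omega_y=\omega_z$, these entries are local coordinates for $(\omega_x,\omega_y,\omega_z,\theta)$.

The exceptional traps thus have measure zero for each $d$. A countable union over $d$ completes the proof.

## V. CONCLUSIONS

We have extended the first-order description of Ref. [8] to all orders in the synthetic field and to modes of every degree. For any trap and orientation, the vortex-free ellipsoid is given by Eqs. (10) and (11), is unique for $b<\omega_-$, and is stable in every degree with $(d-1)b^2<\omega_-^2$.

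For almost every configuration, there is no interval of weak fields on which all hydrodynamic modes are stable. The growth rates are nevertheless exponentially small, so no finite order in the gradient detects them. For rotating traps, Results 2–4 give analytic control, at every degree, of the narrow instability regions found numerically in Refs. [11,12].

The scope of these statements is the HD model, and the stability results are linear. The energy minimum in Result 1 is among ellipsoids, and states with vortices can have lower energy. Quantum pressure modifies surface modes with $d\gtrsim(R_{\rm TF}/a_{\rm ho})^{4/3}$ [17], so a finite cloud realizes only finitely many of the windows. At the weak gradients of Ref. [8], the practical conclusion is that every mode within the HD range is stable. Whether Result 5 holds for every trap lacking axial symmetry about the field remains open.
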